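\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\cA{{\cal A}}
\def\cB{{\cal B}}
\def\cE{{\cal E}}
\def\cM{{\cal M}}
\def\cS{{\cal S}}

\begin{document}

\title{Chain Ground State for the Complete Quark Mass Hierarchy and Mixings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Four-fermion forces of the Nambu--Jona-Lasinio (NJL) type \cite{NJL} can
explain why a quark is heavy \cite{top}, but they do not by themselves
explain why identical generations differ. Dyatlov \cite{D} proposed that
the difference begins spontaneously. From a gap equation with $1/N_c$
terms ($N_c$ is the number of colors) he argued that a
$U_L(n)\times U_R(n)$ symmetric model prefers one massive and $n-1$
massless quarks. That state appears only in the window
$(\beta-1)N_c\lesssim1$ above the critical coupling $\beta=1$. The lighter
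masses and the mixings still require flavor dependent couplings.

Later work removed the explicit breaking with the help of elementary
scalars. A vacuum of rank one is stable against small corrections, so
further multiplets are needed \cite{EFN}. With six scalar multiplets Fong
and Nardi \cite{FN} obtained realistic masses, mixings and CP violation by
numerical minimization. Knapen and Robinson \cite{KR} align one flavon
for each quark mass. Recent schemes lift the rank step by step with
spurions in higher representations \cite{BCMS,GV} or with several
triplets \cite{BM}. All these models are built for three generations, and
the hierarchy rests on scalar potentials or on assumed spurion values.

In this paper we obtain the whole pattern from four-fermion forces, with
no flavor dependent coupling and for any $n\ge2$. We first show that at
$N_c\to\infty$ the quarks alone cannot do this: more than half of them
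become massive together. We then add vector-like fermions and find their
ground state exactly. For every supercritical coupling it arranges the
$n$ equivalent flavors into a single chain. Finally we solve the quark gap
equation in this state. The symmetry $U_Q(n)\times U_u(n)\times U_d(n)$ of
the Lagrangian is exact, and yet
\beq
\frac{m^f_{k+1}}{m^f_k}\sim\epsilon_Q\epsilon_f\quad(f=u,d),\qquad
|V_{ij}|\sim\epsilon_Q^{|i-j|},
\label{scal}
\eeq
where the $\epsilon$'s are weak flavor blind couplings and $m_1$ is the
heaviest mass. All leading coefficients in Eq.(\ref{scal}), and the CP
violating phase, are found in closed form. The numbers of multiplets and
couplings do not depend on $n$. To our knowledge, such a pattern has not
previously been proved to be the absolute minimum of a flavor symmetric
theory containing only fermions.

Several ingredients are borrowed. Suppression along a chain of heavy
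fermions is the Froggatt--Nielsen mechanism \cite{FrN}; see \cite{AH} for
a recent version. Repeated use of one flavor vector and one flavor matrix
is the idea of the domino model \cite{GR}, and light masses are fed down
from a heavy condensate as in extended technicolor \cite{ETC}. That a
quadratic equation for a block matrix can encode the $su(2)$ algebra is
known from fuzzy sphere models \cite{St}. A vector that starts a finite
ladder occurs in \cite{Pol}. The new point is that the fermion
determinant itself selects the chain, its length and its charges.

We work in the leading order in $N_c$. The ground state means the
absolute minimum of the energy density over constant auxiliary fields.
The Euclidean cut-off $M$ is set equal to 1, and energy densities are
given in units of $N_c/8\pi^2$. Fermions with mass matrix $\cM$ then
contribute $-\Tr F(\cM^\dagger\cM)$, where
\beq
F(x)=\int_0^1t\,dt\,\ln\Bigl(1+\frac xt\Bigr),\qquad
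I(x)=F'(x)=\int_0^1\frac{t\,dt}{t+x}=1-x\ln\Bigl(1+\frac1x\Bigr).
\label{F}
\eeq
A four-fermion constant $\lambda$ enters through
$\beta=\lambda N_c/8\pi^2$, which is kept fixed.

Let us begin with the quarks alone. Any set of attractive scalar and
pseudoscalar channels gives the energy $Q(\Sigma)-\Tr F(\Sigma^\dagger\Sigma)$.
Here the mass matrix $\Sigma$ runs over a real subspace of $n\times n$
matrices and $Q$ is a positive quadratic form. We suppose only that the
flavors are equivalent. That is, the subspace and $Q$ are invariant under
a closed subgroup of $U_L(n)\times U_R(n)$ which contains the axial phase
and acts irreducibly on the left and on the right flavors.

Let $\Sigma\ne0$ be a local minimum. Take it diagonal, and put
$x_i=m_i^2$, $\Delta_i=1-I(x_i)$. Stationarity under rescaling gives
$Q(\Sigma)=\sum_ix_i(1-\Delta_i)$. Let $\delta$ be the image of $\Sigma$
under a group element, so that $Q(\delta)=Q(\Sigma)$. The derivative
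$\partial_z\partial_{\bar z}$ of the energy of $\Sigma+z\delta$ cannot be
negative at $z=0$. Hence
\beq
Q(\Sigma)\ge\sum_{ij}|\delta_{ij}|^2\int_0^1\frac{t^2\,dt}{(t+x_i)(t+x_j)}
\ge\sum_{ij}|\delta_{ij}|^2(1-\Delta_i-\Delta_j).
\eeq
The last inequality is strict when $\delta_{11}\neq0$, which holds near
the identity of the group. By Schur's lemma, the group averages of
$\delta\delta^\dagger$ and $\delta^\dagger\delta$ both equal
$\sum_ix_i/n$ times the unit matrix. Averaging, we get
\beq
2\Bigl(\sum_ix_i\Bigr)\Bigl(\sum_i\Delta_i\Bigr)>n\sum_ix_i\Delta_i .
\label{nogo}
\eeq
Since $\Delta_i$ increases with $x_i$, Chebyshev's sum inequality bounds
the left side by $2n'\sum_ix_i\Delta_i$, where $n'$ is the number of
nonzero masses. {\it Thus $n'>n/2$ in every local minimum with
$\Sigma\neq0$.}

An approximate rank one is excluded as well. If $x_1\le1$ and
$x_2=\xi x_1$, then $\Delta_2/\Delta_1\le\xi(1+\log_2\xi^{-1})$. So for
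$n\ge3$ Eq.(\ref{nogo}) fails when $m_2/m_1$ is small. This is an
analogue of the Coleman--Witten theorem \cite{CW} for any irreducible
flavor group. It does not cover the window of \cite{D}, which closes as
$N_c\to\infty$. At fixed $\beta$, however, more fields are necessary.

The model we will consider contains the following fermions, each with
$N_c$ colors. The quarks $q_L^u,q_L^d$ are $n$-plets of $U_Q(n)$, and
$q_R^f$ is an $n$-plet of $U_f(n)$. For each $\alpha=Q,u,d$ there is a
massless Dirac multiplet $\chi_\alpha$ in $1\oplus n\oplus n$ of
$U_\alpha(n)$. For each $f$ there are Dirac messengers
$\Psi^f=(A^f,B^f)$, with $A^f$ in $1\oplus n$ of $U_Q(n)$ and $B^f$ in
$1\oplus n$ of $U_f(n)$. The singlet components carry the index 0. With
auxiliary fields, the interaction is
\begin{align}
-{\cal L}={}&\sum_\alpha\Bigl[\bar\chi_\alpha\Phi_\alpha\chi_\alpha
+\frac1{\lambda'}\Tr\Phi_\alpha^2\Bigr]\nonumber\\
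&+\sum_f\Bigl[\bigl(\bar q^f_L\Sigma^fq^f_R+\bar\Psi^f_L\cM^f\Psi^f_R
+{\rm h.c.}\bigr)+\frac1\lambda\Tr\Sigma^{f\dagger}\Sigma^f\Bigr],
\label{L}
\end{align}
\beq
\Phi=\begin{pmatrix}0&\psi^\dagger&0\\ \psi&X&Z\\0&Z^\dagger&-X\end{pmatrix},
\qquad
J_\alpha=\begin{pmatrix}0&0\\ \eta_\alpha\psi_\alpha&\epsilon_\alpha Z_\alpha
\end{pmatrix},
\label{Phi}
\eeq
\beq
\cM^f=\begin{pmatrix}\mu-J_Q^\dagger&h_f\zeta_f\Pi+g\Sigma^f\\
h_f^*(1-\zeta_f^*)\Pi&\mu-J_f\end{pmatrix}.
\label{M}
\eeq
Here $\psi$ is a complex $n$-vector, $X$ is a Hermitian and $Z$ a complex
$n\times n$ matrix. The matrix $\Pi$ has the single entry $\Pi_{00}=1$,
and $\Sigma^f$ in Eq.(\ref{M}) occupies the $n\times n$ block.

The auxiliary fields have no kinetic terms and enter quadratically. So
Eq.(\ref{L}) is a four-fermion theory with flavor singlet bare masses.
For example, eliminating $\Sigma$ gives
$\lambda\sum_{ij}|\bar q_{Li}q_{Rj}+g\bar A_{Li}B_{Rj}|^2$, and at $g=0$
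this is the symmetric interaction of \cite{D}. Besides $U(n)^3$, the
theory has the reflections $X_\alpha\to-X_\alpha$. They are discrete
chiral transformations of $\chi_\alpha$, and they reverse the spectrum
of $\Phi_\alpha$.

We fix $0<\beta<1<\beta'$ and $\mu>0$, together with two complex numbers
$\zeta_f$. The constants $g,h_f,\eta_\alpha,\epsilon_\alpha$ are positive
and small, and $p$ denotes the largest of them. The energy density is
\beq
\cE=\sum_\alpha\cE_0(\Phi_\alpha)+\sum_f\Bigl[\frac1\beta
\Tr\Sigma^{f\dagger}\Sigma^f-\Tr F(\Sigma^{f\dagger}\Sigma^f)
-\Tr F(\cM^{f\dagger}\cM^f)\Bigr],
\label{E}
\eeq
where $\cE_0(\Phi)=\Tr w(\Phi)$ and $w(\rho)=\rho^2/\beta'-F(\rho^2)$.

We first minimize $\cE_0$. Write
\beq
\tfrac12w'(\rho)=\varphi(\rho)=\rho\,\Gamma(\rho^2),\qquad
\Gamma(x)=\frac1{\beta'}-I(x).
\eeq
The function $\Gamma$ is strictly increasing and strictly concave, and it
has one zero $x=m_0^2>0$. Each eigenvalue of $\Phi$ would prefer the
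value $\pm m_0$. But there are $2n+1$ of them and their sum is zero. This
frustration determines the ground state. For a quartic potential the
corresponding eigenvalue problem is classical \cite{Li}; here we need it
for the full fermion determinant.

After a reflection, at most $n$ eigenvalues are positive, and we place
them among the first $n$. The moduli $\rho_A$ of the eigenvalues then
satisfy
\beq
\rho_A\ge0,\qquad \rho_1+\dots+\rho_n\ge\rho_{n+1}+\dots+\rho_{2n+1}.
\label{cone}
\eeq
Let us minimize $\sum_Aw(\rho_A)$ over this whole cone. The minimum exists
because $w$ grows at infinity. The constraints are linear, so there is a
multiplier $\kappa\ge0$ such that $\varphi(\rho_A)\ge\kappa$ for
$A\le n$ and $\varphi(\rho_A)\ge-\kappa$ for $A>n$, with equality
whenever $\rho_A>0$. If $\kappa>0$, the two sums in Eq.(\ref{cone}) are
equal.

Suppose $\kappa=0$. Then every $\rho_A$ is $0$ or $m_0$, and at least one
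vanishes. The energy is therefore at least $2nw(m_0)+w(0)$. Now take $n$
moduli equal to $m_0+\tau/2n$, the next $n$ equal to $m_0-\tau/2n$, and
the last equal to $\tau>0$. This point lies in the cone, and its energy
is
\beq
2nw(m_0)+w(0)+\tau^2\Bigl[\Gamma(0)+\frac1nm_0^2\Gamma'(m_0^2)\Bigr]
+o(\tau^2).
\eeq
Concavity gives $\Gamma(0)<-m_0^2\Gamma'(m_0^2)$, so the bracket is
negative. This excludes $\kappa=0$.

For $\kappa>0$ the first $n$ moduli all equal the unique root $a>m_0$ of
$\varphi(a)=\kappa$. The others vanish or solve $\varphi=-\kappa$, so
they are smaller than $m_0$. Let $b$ be the largest of them. Their sum
is $na>nb$, and hence none vanishes. Suppose that one of them equals
$c$, with $0<c<b$. Concavity orders the slopes of the chords of $\Gamma$
over $[c^2,b^2]$ and $[b^2,a^2]$:
\beq
\frac\kappa{bc(b+c)}>\frac\kappa{ab(a-b)} .
\label{chord}
\eeq
This is equivalent to $(a+c)(a-b-c)>0$, so $a>b+c$. But $na\le nb+c$, a
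contradiction. Hence all $n+1$ moduli equal $b$, and $na=(n+1)b$.
Writing $a=(n+1)\sigma$ and $b=n\sigma$, we obtain the gap equation
\beq
\frac{2n+1}{\beta'}=(n+1)\,I\bigl((n+1)^2\sigma^2\bigr)+n\,I(n^2\sigma^2).
\label{gap}
\eeq
It has exactly one positive root for every $\beta'>1$.

We have found a lower bound on $\cE_0$. Up to a reflection, it is attained
only if $\Phi$ has $n$ eigenvalues $(n+1)\sigma$ and $n+1$ eigenvalues
$-n\sigma$. For a traceless matrix this is equivalent to
$\Phi^2-\sigma\Phi=n(n+1)\sigma^2$. In terms of the blocks (\ref{Phi}),
\begin{gather}
\psi^\dagger\psi=n(n+1)\sigma^2,\qquad X\psi=\sigma\psi,\qquad
[X,Z]=\sigma Z,\nonumber\\
Z^\dagger Z+X^2+\sigma X=n(n+1)\sigma^2,
\label{alg}\\
Z^\dagger\psi=0,\qquad
\psi\psi^\dagger+ZZ^\dagger+X^2-\sigma X=n(n+1)\sigma^2.
\label{alg2}
\end{gather}
By Eq.(\ref{alg}), $\psi$ is a nonzero eigenvector of $X$, and $Z$ raises
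the eigenvalue by $\sigma$. On a unit eigenvector with eigenvalue
$k\sigma$ we have $Z^\dagger Z=(n-k)(n+k+1)\sigma^2$. The ladder
therefore stops exactly at $k=n$ and fills the flavor space. In the
resulting orthonormal basis,
\beq
\psi=z_0e_1,\quad Xe_k=k\sigma e_k,\quad Ze_k=z_ke_{k+1},\qquad
z_k=\sigma\sqrt{(n-k)(n+k+1)}.
\label{chain}
\eeq
These matrices also satisfy Eq.(\ref{alg2}), so the bound is attained.
{\it For every $n$ and every $\beta'>1$, the chain (\ref{chain}) is the
only absolute minimum of $\cE_0$, up to $U(n)$ and the reflection.} We
denote it by $\Phi_0$.

No element of $U(n)$ except the identity leaves $\Phi_0$ fixed. However,
the phase rotation $Z\to e^{-i\theta}Z$, which is a symmetry of $\cE_0$,
can be undone by $e_k\to e^{i(k-1)\theta}e_k$. The generations thus acquire
Froggatt--Nielsen charges $0,1,\dots,n-1$, although no such charges were
assigned in Eq.(\ref{L}).

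Before switching on the weak couplings we must check that $\Phi_0$ has no
flat directions other than the Goldstone ones. Near $\Phi_0$ the vectors
$\psi,Z\psi,\dots,Z^{n-1}\psi$ are independent. Orthonormalizing them
rotates $\Phi$ into the linear space
\beq
\cS:\qquad\psi=\psi_1e_1,\qquad Z_{ij}=0\ \ (i>j+1),\qquad
\psi_1\ \mbox{and}\ Z_{k+1,k}\ \mbox{real},
\eeq
and leaves it close to $\Phi_0$.

In a basis where $\Phi_0$ has eigenvalues $\ell_A$, the second derivative
of $\cE_0$ along $\delta\Phi$ is \cite{Bh}
\beq
2\sum_{AB}\frac{\varphi(\ell_A)-\varphi(\ell_B)}{\ell_A-\ell_B}\,
|\delta\Phi_{AB}|^2,
\eeq
where the ratio means $\varphi'$ for equal eigenvalues. The terms joining
the two eigenspaces vanish, since $\varphi(a)=\varphi(-b)=\kappa$. The
other terms have positive coefficients. Indeed, $\varphi'(a)>0$ because
$\Gamma(a^2)>0$. Also $\Gamma'(b^2)$ exceeds the right side of
Eq.(\ref{chord}), so
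\beq
\varphi'(-b)=\Gamma(b^2)+2b^2\Gamma'(b^2)>
\frac\kappa b\Bigl(\frac{2n^2}{n+1}-1\Bigr)\ge0 .
\eeq
A zero mode can therefore only join the two eigenspaces. It then obeys
$\Phi_0\delta\Phi+\delta\Phi\,\Phi_0=\sigma\delta\Phi$, and hence the
linearized form of Eq.(\ref{alg}).

Let such a mode lie in $\cS$. The first two equations give
$\delta\psi=0$ and $\delta Xe_1=0$. Suppose $\delta X$ annihilates
$e_1,\dots,e_k$. The third equation, applied to $e_k$, reads
\beq
z_k\,\delta Xe_{k+1}+\bigl(X-(k+1)\sigma\bigr)\delta Ze_k=0 ,
\eeq
with the first term absent for $k=n$. The second term lies in the span
of $e_1,\dots,e_k$. The first is orthogonal to this span, because
$\delta X$ is Hermitian. Both terms must vanish. For $k<n$ this leaves
only the real entry $\delta Z_{k+1,k}$ in $\delta Ze_k$, and the $kk$
element of the fourth equation sets it to zero. By induction
$\delta\Phi=0$. So the second derivative of $\cE_0$ is positive definite
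on $\cS$.

Let us now return to the full energy (\ref{E}). The function
$\rho^2-F(\rho^2)$ is convex and even, so
$\Tr\Sigma^\dagger\Sigma-\Tr F(\Sigma^\dagger\Sigma)$ is convex in
$\Sigma$. For $\beta<1$ the quark terms are thus uniformly convex, with
their minimum at $\Sigma=0$. The messenger term grows only
logarithmically with the fields. On bounded sets it is analytic for small
$p$ and tends to a constant, together with its derivatives, as $p\to0$.

It follows that for small $p$ every absolute minimum can be moved by a
symmetry into a fixed small ball around $\Phi_\alpha=\Phi_0$,
$\Sigma^f=0$, with $\Phi_\alpha\in\cS$. In this ball $\cE$ is strictly
convex. {\it The ground state is therefore unique up to symmetry, and it
is the only stationary point in the ball.} It remains to find that point.

By the implicit function theorem, the equations for $\Phi_\alpha$ on
$\cS$ give these fields as real analytic functions of $g\Sigma^f$ and of
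the weak couplings. The remaining gap equation is
\beq
\Bigl(\frac1\beta-1\Bigr)\Sigma^f+\Sigma^f\,\Xi^f\,\Sigma^f=gK^f,\qquad
K^f=\bigl[\cM^fI(\cM^{f\dagger}\cM^f)\bigr]_{AB}.
\label{gapq}
\eeq
Here $AB$ denotes the $n\times n$ part of the upper right block. The
matrix $\Xi=\Sigma^\dagger\ln\bigl(1+(\Sigma\Sigma^\dagger)^{-1}\bigr)$,
defined by continuity at vanishing masses, is continuous and has norm
less than 1.

The lightest masses arise in high orders in $\epsilon$, so each entry of
$\Sigma^f$ must be controlled separately. Allow $h,\eta,\epsilon$ to be
complex for the moment. For each $\alpha$, the energy is invariant under
\begin{gather}
\eta\to e^{i\vartheta}\eta,\qquad\epsilon\to e^{i\theta}\epsilon,\qquad
(\psi,X,Z)\to(e^{-i\vartheta}W\psi,\;WXW^\dagger,\;e^{-i\theta}WZW^\dagger),
\nonumber\\
\Sigma^f\to W_Q\Sigma^fW_f^\dagger,\qquad
W={\rm diag}\bigl(e^{i\vartheta+i(k-1)\theta}\bigr).
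\label{torus}
\end{gather}
It is also invariant under a common phase rotation of $h_f$ and
$\Sigma^f$. These transformations preserve $\cS$ and $\Phi_0$. Substitute
\beq
\Sigma^f_{ij}=g\,\omega^f_{ij}S^f_{ij},\qquad
\omega^f_{ij}=h_f\,\eta_Q\epsilon_Q^{\,i-1}\,\eta_f^*(\epsilon_f^*)^{j-1}.
\eeq
The matrices $S^f$ are neutral. At fixed bounded $S$, the entries of
$\Phi$ and $K$ are analytic functions of the couplings and their
conjugates, with definite charges. An analytic function of $\epsilon$ and
$\epsilon^*$ with charge $l\ge0$ equals $\epsilon^l$ times a function of
$|\epsilon|^2$, and similarly for negative charge. Moreover, $S$ enters
only through $g^2S$. Consequently
\beq
Z_{ij}=O(\epsilon^{|i-j-1|}),\qquad
K^f_{ij}=\omega^f_{ij}\bigl[k^f_{ij}+O(p^2)\bigr],
\label{sel}
\eeq
where the constants $k^f_{ij}$ do not depend on $S$. From now on the
weak couplings are positive again.

To compute $k^f_{ij}$ we set $g=0$ and keep the first order in $h_f$. The
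fields $\Phi$ do not change in this order. With $\cA=\mu-J_Q^\dagger$ and
$\cB=\mu-J_f$, the variation of $\cM(t+\cM^\dagger\cM)^{-1}$ gives
\begin{align}
K^f=h_f\int_0^1t\,dt\,\Bigl[&\,\zeta_f\,t\,(t+\cA\cA^\dagger)^{-1}\,\Pi\,
(t+\cB^\dagger\cB)^{-1}\nonumber\\
&-(1-\zeta_f)\,\cA(t+\cA^\dagger\cA)^{-1}\,\Pi\,
\cB(t+\cB^\dagger\cB)^{-1}\Bigr].
\label{loop}
\end{align}
Count powers of $\eta$ and $\epsilon$ together. On $\cS$ the only entries
of $J$ below the diagonal are $J_{k+1,k}$, of degree one. By
Eq.(\ref{sel}), an entry $J_{ij}$ with $i\le j$ has degree at least
$j-i+2$. So the only product of $J$ and $J^\dagger$ that leads from the
index 0 to the index $i$ with degree $i$ is $J^i$. We may therefore drop
$J_Q^\dagger$ to the left of $\Pi$, and $J_f$ to the right of it. In the
lowest order
\beq
\bigl[(t+\mu^2-\mu J_\alpha)^{-1}\bigr]_{i0}=
\frac{\Theta^\alpha_i\,s^i}{t+\mu^2},\qquad s=\frac{\mu^2}{t+\mu^2},\qquad
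\Theta^\alpha_i=\frac{\eta_\alpha z_0}\mu\prod_{k=1}^{i-1}
\frac{\epsilon_\alpha z_k}\mu .
\eeq
Changing the integration variable in Eq.(\ref{loop}) to $s$, we find
$\omega^f_{ij}k^f_{ij}=h_f\mu^2\Theta^Q_i\Theta^f_jC^f_{ij}$, where
\beq
C^f_{ij}=\int_{s_0}^1ds\,(1-s)(\zeta_f-s)\,s^{i+j-2},\qquad
s_0=\frac{\mu^2}{1+\mu^2}.
\label{C}
\eeq

Since $\omega_{ik}\omega_{lj}=\omega_{ij}\omega_{lk}$, the nonlinear term
in Eq.(\ref{gapq}) is $g\omega_{ij}O(p^4)$ for bounded $S$. The gap
equation therefore follows from a continuous fixed point problem of the
form $S=\beta(1-\beta)^{-1}k+O(p^2)$. By Brouwer's theorem this has a
solution. The solution gives a stationary point in our ball, and so it
is the ground state:
\beq
\Sigma^f_{ij}=c_f\,\Theta^Q_i\Theta^f_j\bigl[C^f_{ij}+O(p^2)\bigr],\qquad
c_f=\frac{\beta}{1-\beta}\,g\,h_f\mu^2 .
\label{Sigma}
\eeq
The argument also applies when all $\epsilon_\alpha=0$. Then only
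$\Sigma^f_{11}$ survives, and we recover the spectrum sought in \cite{D}:
one massive and $n-1$ exactly massless quarks.

For $\epsilon_\alpha>0$ we must still show that no mass or mixing
disappears through a cancellation. This is possible because $C^f$ is a
matrix of moments. Let $P_k(s)$ be the monic polynomials of degree $k-1$
that are orthogonal on $[s_0,1]$ with weight $1-s$. Put
\beq
\nu_k=\int_{s_0}^1(1-s)P_k^2\,ds,\qquad
r_k(\zeta)=\frac{P_{k+1}(\zeta)}{P_k(\zeta)} .
\eeq
We take $\zeta_f$ outside $[s_0,1]$. All zeros of $P_k$ lie in this
interval, so $r_k(\zeta_f)$ is finite and nonzero. The
Christoffel--Darboux identity \cite{Sz} gives two forms of one monic
polynomial of degree $k-1$:
\beq
R^f_k(s)=\frac{r_k(\zeta_f)P_k(s)-P_{k+1}(s)}{\zeta_f-s}
=\frac{\nu_k}{P_k(\zeta_f)}\sum_{l=1}^k\frac{P_l(\zeta_f)P_l(s)}{\nu_l}.
\label{R}
\eeq
By the first form, $\int(1-s)(\zeta_f-s)R^f_kR^f_l\,ds=
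\nu_kr_k(\zeta_f)\delta_{kl}$. Expand $s^{i-1}=\sum_k(L_f)_{ik}R^f_k$,
where $L_f$ is lower triangular with unit diagonal. Then
\beq
C^f=L_f\,{\rm diag}\bigl(\nu_kr_k(\zeta_f)\bigr)\,L_f^T .
\label{LDL}
\eeq
In particular, every leading minor $d_k=\prod_{l\le k}\nu_lr_l$ of $C^f$
is nonzero.

We can now diagonalize Eq.(\ref{Sigma}). Put
$\Theta={\rm diag}(\Theta^Q_i)$ and $\Theta'={\rm diag}(\Theta^f_i)$, and
let $\tilde C=C+O(p^2)$ be the bracket in that equation. Then
$\Theta^{-1}\Sigma\Sigma^\dagger\Theta=
c^2\tilde C\Theta'^2\tilde C^\dagger\Theta^2$. Take the $k$-th exterior
power of this matrix and divide by
$\prod_{l\le k}(c\,\Theta_l\Theta'_l)^2$. Up to $O(p^2)$, the result has
rank one. Its nonzero eigenvalue is $|d_k|^2$, and its eigenvector is the
exterior product of the first $k$ columns of $C$, or equivalently of $L$.
A simple eigenvalue and its eigenvector change only by $O(p^2)$. This
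determines the products $m_1\cdots m_k$, and hence the masses:
\beq
m^f_k=c_f\,\Theta^Q_k\Theta^f_k\,\nu_k\,|r_k(\zeta_f)|\,
\bigl[1+O(p^2)\bigr],\qquad k=1,\dots,n.
\label{mass}
\eeq

Let $U$ be the unitary matrix that diagonalizes $\Sigma\Sigma^\dagger$.
The statement about eigenvectors, taken for all $k$, means that
$U=(\Theta\tilde L\Theta^{-1})T$. Here $\tilde L=L+O(p^2)$ is lower
triangular with unit diagonal, and $T$ is upper triangular. We choose the
quark phases so that $T_{kk}>0$. Since
$\Theta\tilde L\Theta^{-1}=1+O(p)$, unitarity gives $T_{kk}=1+O(p^2)$ and
$T_{kl}=O(p)$ for $k<l$. Thus $\Theta^{-1}T\Theta=1+O(p^2)$, and the weak
mixing matrix $V=U_u^\dagger U_d$ satisfies
\beq
\Theta^{-1}V\Theta=L_u^{-1}L_d+O(p^2).
\eeq
The matrix $L_u^{-1}L_d$ expands $R^u_i$ in the $R^d_j$. Its entries are
therefore $\int(1-s)(\zeta_d-s)R^u_iR^d_j\,ds/\nu_jr_j(\zeta_d)$. Use the
first form in Eq.(\ref{R}) for $R^d_j$ and the second for $R^u_i$. For
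$i>j$ this yields
\beq
V_{ij}=\Bigl(\prod_{k=j}^{i-1}\frac{\epsilon_Qz_k}\mu\Bigr)
\left[\frac{\nu_iP_j(\zeta_u)}{\nu_jP_i(\zeta_u)}
\Bigl(1-\frac{r_j(\zeta_u)}{r_j(\zeta_d)}\Bigr)+O(p^2)\right].
\label{mix}
\eeq
Exchanging $u$ and $d$ gives $V^*_{ji}$, and $V_{ii}=1+O(p^2)$.

The three-term recurrence reads
$r_k=\zeta-a_k-\nu_k/(\nu_{k-1}r_{k-1})$ with real $a_k$, the last term
being absent for $k=1$. It shows that ${\rm Im}\,r_k$ has the sign of
${\rm Im}\,\zeta$. So if $\zeta_u$ is real and $\zeta_d$ is not, none of
the ratios $r_j(\zeta_u)/r_j(\zeta_d)$ is real, and no leading coefficient
in Eq.(\ref{mix}) vanishes. For $n\ge3$ the rephasing invariant
\beq
\frac{V_{21}V_{32}}{V_{31}V_{22}}=1-\frac{r_2(\zeta_u)}{r_2(\zeta_d)}+O(p^2)
\label{CP}
\eeq
then has a phase that stays finite as $p\to0$. Its source is the flavor
blind phase of $\zeta_d$.

We have proved the following result. {\it Fix $n\ge2$,
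$0<\beta<1<\beta'$, $\mu>0$ and $\zeta_u,\zeta_d\notin[s_0,1]$. For all
sufficiently small positive $g,h_f,\eta_\alpha,\epsilon_\alpha$, the
$U(n)^3$ symmetric theory (\ref{L}) has, in the leading order in $N_c$, a
unique ground state up to symmetry. All its quark masses are nonzero and
hierarchical, Eq.(\ref{mass}), and its mixings are given by
Eq.(\ref{mix}). If $\zeta_u$ is real and $\zeta_d$ is not, all mixings are
nonzero, and for $n\ge3$ the mixing matrix violates CP.}

The result needs no fine tuning, and $\beta'$ may be far from its critical
value. Nor is it essential that the three channels $\psi,X,Z$ share one
constant $\lambda'$. If their constants are changed slightly, the
nondegenerate minimum persists. By uniqueness it remains invariant under
Eq.(\ref{torus}), so it is still a chain and only the numbers $z_k$ and
the eigenvalues of $X$ change.

For $\mu\ll1$ the coefficients simplify, because the $P_k$ become Jacobi
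polynomials on $[0,1]$ with $\nu_{k+1}/\nu_k=k(k+1)/4(2k+1)^2$ \cite{Sz}.
The leading mass ratios are then
\beq
\frac{m^f_{k+1}}{m^f_k}=\epsilon_Q\epsilon_f\,\frac{\sigma^2}{\mu^2}\,
\frac{k(k+1)(n-k)(n+k+1)}{4(2k+1)^2}
\left|\frac{r_{k+1}(\zeta_f)}{r_k(\zeta_f)}\right| .
\eeq
For three generations Eq.(\ref{CP}) gives $V_{us}V_{cb}/V_{ub}V_{cs}$, and
\begin{gather}
\frac{m_1m_3}{m_2^2}=\frac{81}{125}\left|\frac{r_1r_3}{r_2^2}\right|,
\nonumber\\
r_1=\zeta-\frac13,\qquad r_2=\zeta-\frac7{15}-\frac1{18r_1},\qquad
r_3=\zeta-\frac{17}{35}-\frac3{50r_2}.
\end{gather}
In Froggatt--Nielsen models each entry of a mass matrix carries an unknown
factor of order one. Here all these factors are fixed by $\mu$ and by one
complex number for each quark charge.

These results are statements about the cut-off theory at $N_c\to\infty$
and small $p$. We have not computed the $1/N_c$ corrections or fitted the
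measured masses, and a realistic top mass may lie outside the weak
coupling region. The singlet masses $h_f$ stand for electroweak symmetry
breaking, whose origin we do not address. The flavor Goldstone bosons and
the neutral flavor changing transitions also remain to be studied.

\end{document}
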